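\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Automorphism groups as Hilbert manifolds]{Automorphism groups of Kirchberg algebras as Hilbert manifolds}
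\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the analogue of the homeomorphism group problem for Kirchberg algebras. The automorphism group of a Kirchberg algebra $A$ is a manifold modeled on $\ell^2$ if and only if $KK_*(A,A)$ is countable. We also prove that the automorphism group of every infinite dimensional strongly self-absorbing $C^*$-algebra is homeomorphic to $\ell^2$. Neither result assumes the Universal Coefficient Theorem. As applications, we classify identity components of automorphism groups up to homeomorphism, and we show that the UCT problem is equivalent to a question about local contractibility.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The automorphism group of a separable $C^*$-algebra $A$ is a Polish group in the point-norm topology. It is the structure group for bundles with fiber $A$, and its homotopy theory enters the classification of continuous fields and of group actions. Much less is known about its local topology. For the simple algebras of the classification program, central sequences prevent the Banach--Lie structure of the unitary group from providing charts.

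If $A=C(M)$, then $\Aut(A)$ is the homeomorphism group of $M$. Whether this group is a Hilbert manifold when $M$ is a compact manifold is the classical \emph{homeomorphism group problem}. Luke and Mason \cite{LM} proved the essential step for surfaces, namely that the group is an absolute neighborhood retract (ANR). The most complete positive result, due to Ferry \cite{Ferry} and Toru\'nczyk \cite{Tor77}, concerns spaces that absorb the Hilbert cube.

\begin{theorem}\label{thm:FT}
The homeomorphism group of a compact Hilbert cube manifold is an $\ell^2$-manifold. The homeomorphism group of the Hilbert cube is homeomorphic to $\ell^2$.
\end{theorem}

In this article we settle the corresponding problem for two classes of noncommutative algebras with absorption properties. The first consists of the Kirchberg algebras, that is, the separable, nuclear, simple, purely infinite $C^*$-algebras. The second consists of the strongly self-absorbing algebras of Toms and Winter \cite{TW}.

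Earlier work on such groups is homotopy theoretic. Thomsen \cite{Thomsen} and Nistor \cite{Nistor} computed the homotopy groups of $\Aut(A)$ for UHF-algebras and for classes of AF-algebras, and Dadarlat \cite{Dad} did so for Kirchberg algebras. For a strongly self-absorbing algebra $D$, Dadarlat and Pennig \cite{DP} proved that $\Aut(D)$ is contractible and that $\Aut(D\otimes\K)$ has the homotopy type of a CW complex. Sogabe determined when two unital UCT Kirchberg algebras with finitely generated $K$-theory give the same homotopy groups \cite{Sog}, and compared the inner and the full automorphism groups of the Cuntz algebras \cite{SogInn}. Contractibility theorems for von Neumann algebras are due to Popa and Takesaki \cite{PT} and to Ozawa \cite{Oz}. To our knowledge, it was not known whether $\Aut(\OO_3)$ has the homotopy type of a CW complex. Our first result is the following.

\vskip 8pt
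\noindent{\bf Theorem A}. \emph{For a Kirchberg algebra $A$, unital or not, the following conditions are equivalent.
\begin{itemize}
\item[(i)] $\Aut(A)$ is an $\ell^2$-manifold.
\item[(ii)] $\Aut(A)$ is locally contractible.
\item[(iii)] $\Aut(A)$ has the homotopy type of a CW complex.
\item[(iv)] $\pi_1(\Aut(A))$ and $\pi_2(\Aut(A))$ are countable.
\item[(v)] $KK_0(A,A)$ and $KK_1(A,A)$ are countable.
\end{itemize}}
\vskip 4pt

The conditions hold for the Cuntz algebras and the purely infinite simple Cuntz--Krieger algebras. More generally, they hold if $A$ satisfies the Universal Coefficient Theorem (UCT) and $K_*(A)$ is a finitely generated module over a subring of $\Q$. They fail for a UCT algebra with $K_0(A)=\Z\oplus\Z[1/2]$.

The implication (ii)$\Rightarrow$(i) is not a general fact about Polish groups. Cauty \cite{Cauty} constructed a separable complete metric linear space which is not an ANR, although it is contractible and locally contractible. His example also shows that the next result, which parallels the second half of Theorem~\ref{thm:FT}, does not follow from contractibility.

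\vskip 8pt
\noindent{\bf Theorem B}. \emph{Let $D\neq\C$ be a strongly self-absorbing $C^*$-algebra. Then $\Aut(D)$ is homeomorphic to $\ell^2$, and $\Aut(D\otimes\K)$ is an $\ell^2$-manifold.}
\vskip 6pt

This covers the Jiang--Su algebra and the UHF-algebras of infinite type. We do not treat general stably finite algebras.

Hilbert manifolds are classified by their homotopy type, so Theorem A turns homotopy computations into homeomorphisms. Among unital UCT Kirchberg algebras with finitely generated $K$-theory, the identity components of $\Aut(A)$ and $\Aut(B)$ are homeomorphic exactly when $A$ and $B$ are isomorphic or reciprocal in the sense of \cite{Sog}, see Corollary~\ref{cor:class}. Another consequence is that all separable nuclear $C^*$-algebras satisfy the UCT if and only if every unital Kirchberg algebra with trivial $K$-theory has a locally contractible automorphism group, see Corollary~\ref{cor:uct}. We do not decide whether these equivalent statements are true.

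The main point is to correct families of almost multiplicative maps to families of $*$-homomorphisms, with an error that does not depend on the dimension of the parameter space. We convert this into a single lifting problem in a corona algebra and show that its $KK$-theoretic obstruction vanishes along a subsequence. Lifting by means of classification theorems goes back to the work of Lin \cite{Lin} and Spielberg \cite{Spi} on weak semiprojectivity. UCT Kirchberg algebras with finitely generated $K$-theory are even semiprojective, by a theorem of Enders \cite{Enders}. Condition (v) does not imply semiprojectivity, as $\OO_\infty\otimes M_{2^\infty}$ shows, and we make no use of that property.

\section{Spaces of $*$-homomorphisms as neighborhood retracts}

In this section we give a sufficient condition, in terms of corona algebras, for a space of $*$-homomorphisms to be an ANR.

\subsection{Hilbert manifolds}
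All ANRs and manifolds are separable and metrizable. A subset $X_0\subset X$ is \emph{homotopy dense} if there is a homotopy $H_t\colon X\to X$ with $H_0=\id$ and $H_t(X)\subset X_0$ for $t>0$. We list the results of infinite dimensional topology that we need.

\begin{theorem}\label{thm:top}\leavevmode
\begin{itemize}
\item[(a)] Let $C$ be a convex subset of a metrizable locally convex space. Every continuous map from a closed subset of a metric space into $C$ extends to the whole space \cite{Dug}.
\item[(b)] Neighborhood retracts and finite products of ANRs are ANRs, and being an ANR is a local property. An ANR is locally contractible and has the homotopy type of a countable CW complex \cite{Hu,Mil}.
\item[(c)] A homotopy dense subset of an ANR is an ANR. Let $X$ be a completely metrizable ANR and $X_0\subset X$ a $G_\delta$ set. If for every $k$ each map $[0,1]^k\to X$ is a uniform limit of maps into $X_0$, then $X_0$ is homotopy dense \cite[Sections 2 and 3]{Tor78}.
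\item[(d)] A Polish group which is an ANR is either a finite dimensional Lie group or an $\ell^2$-manifold \cite{DT}.
\item[(e)] Homotopy equivalent $\ell^2$-manifolds are homeomorphic \cite{Hen}.
\end{itemize}
\end{theorem}

In the terminology of \cite{Tor78}, the hypothesis in (c) makes $X\setminus X_0$ a countable union of $Z$-sets, hence locally homotopy negligible.

\vskip 4pt
\noindent\textbf{Notation.} Let $A$ and $B$ be separable unital $C^*$-algebras. We write $\CC$ for the set of unital completely positive maps $A\to B$, and $\Hom(A,B)$ for the subset of \emph{unital} $*$-homomorphisms. Fix a dense sequence $(a_i)_{i\ge1}$ in the unit ball of $A$ and put
\[
d(\varphi,\psi)=\sum_i2^{-i}\|\varphi(a_i)-\psi(a_i)\|,\qquad
\delta(\varphi)=\sum_{i,j}2^{-i-j}\|\varphi(a_ia_j)-\varphi(a_i)\varphi(a_j)\|.
\]
The metric $d$ comes from a norm on the bounded linear maps $A\to B$. It induces the point-norm topology on the convex set $\CC$, which is separable and complete. We have $\Hom(A,B)=\delta^{-1}(0)$. Each evaluation $\varphi\mapsto\varphi(a)$ is uniformly continuous on $\CC$, and therefore so is $\delta$. Thus
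\[
\mu(t)=\sup\{|\delta(\varphi)-\delta(\psi)|:\ \varphi,\psi\in\CC,\ d(\varphi,\psi)\le t\},\qquad t\in[0,\infty],
\]
is bounded and nondecreasing, and it tends to $0$ as $t\to0$.

\subsection{Stability with parameters}

\begin{definition}\label{def:stable}
The pair $(A,B)$ is \emph{stable with parameters} if for every $\varepsilon>0$ there is $\eta>0$ with the following property. Let $K$ be a compact metrizable space and $L\subset K$ a closed subset. Let $\varphi\colon K\to\CC$ be continuous, with $\delta\circ\varphi\le\eta$ and $\varphi(L)\subset\Hom(A,B)$. Then there is a continuous map $\psi\colon K\to\Hom(A,B)$ with $\psi=\varphi$ on $L$ and $d(\psi,\varphi)\le\varepsilon$ on $K$.
\end{definition}

Since $\eta$ is independent of $(K,L)$, we can pass to noncompact parameter spaces and to variable errors.

\begin{lemma}\label{lem:four}
Suppose that $(A,B)$ is stable with parameters. There are $t_0>0$ and a nondecreasing function $\Omega\colon(0,t_0]\to(0,\infty)$ with $\lim_{t\to0}\Omega(t)=0$ such that the following holds. Let $N$ be locally compact, separable and metrizable. Let $\beta\colon N\to\CC$ and $h\colon N\to(0,t_0)$ be continuous, with $\delta\circ\beta\le h$. Then there is a continuous map $\gamma\colon N\to\Hom(A,B)$ with $d(\gamma,\beta)\le\Omega\circ h$.
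\end{lemma}

\begin{proof}
Choose $\eta_k$ for $\varepsilon=1/k$ as in Definition~\ref{def:stable}, strictly decreasing to $0$. Put $\omega(t)=1/k$ for $\eta_{k+1}<t\le\eta_k$, and $\omega(t)=\infty$ for $t>\eta_1$. Define
\[
\Omega_0=0,\qquad \Omega_{i+1}(t)=\Omega_i(t)+2\,\omega\big(4t+\mu(\Omega_i(4t))\big).
\]
These functions are nondecreasing and tend to $0$ as $t\to0$. Let $\Omega=\Omega_4$ and choose $t_0$ with $\Omega(t_0)<\infty$.

Take a proper continuous function $\rho\colon N\to[0,\infty)$. The compact sets
\[
P_{k,l}=\{x:\ 2^k\le h(x)\le2^{k+1},\ l\le\rho(x)\le l+1\},\qquad k,l\in\Z,
\]
form a locally finite cover of $N$. Sort them into four classes according to the parities of $k$ and $l$. Sets in the same class are pairwise disjoint. Let $N_1,\dots,N_4$ be the unions of the four classes, and put $Y_0=\emptyset$ and $Y_i=N_1\cup\dots\cup N_i$. Starting from $\beta_0=\beta$, we construct continuous maps $\beta_i\colon N\to\CC$ with
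\[
\beta_i(Y_i)\subset\Hom(A,B),\qquad d(\beta_i,\beta)\le\Omega_i\circ h .
\]

Suppose that $\beta_i$ is given, with $i<4$. For a nonempty set $P$ in the class of $N_{i+1}$, let
\[
s_P=\tfrac12\min_Ph,\qquad \varepsilon_P=\omega\big(4s_P+\mu(\Omega_i(4s_P))\big).
\]
Note that $\varepsilon_P<\infty$ because $s_P<t_0$. On $P$ we have $h\le4s_P$, and hence $\delta\circ\beta_i\le4s_P+\mu(\Omega_i(4s_P))$. Stability for the pair $(P,P\cap Y_i)$ gives a map $P\to\Hom(A,B)$ which is within $\varepsilon_P$ of $\beta_i$ and agrees with $\beta_i$ on $P\cap Y_i$. Together with $\beta_i|_{Y_i}$, these maps define a continuous map $\psi\colon Y_{i+1}\to\Hom(A,B)$. Extend it to $\psi\colon N\to\CC$ by Theorem~\ref{thm:top}(a).

The open set
\[
U=\bigcup_P\{x:\ h(x)>s_P,\ d(\psi(x),\beta_i(x))<2\varepsilon_P\}
\]
contains the closed set $N_{i+1}$. Choose a continuous $\lambda\colon N\to[0,1]$ which is $1$ on $N_{i+1}$ and $0$ outside $U$, and set $\beta_{i+1}=(1-\lambda)\beta_i+\lambda\psi$. Then $\beta_{i+1}=\psi$ on $Y_{i+1}$. By monotonicity,
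\[
d(\beta_{i+1},\beta_i)\le2\,\omega\big(4h+\mu(\Omega_i(4h))\big)
\]
on all of $N$. This completes the induction, and we take $\gamma=\beta_4$.
\end{proof}

\begin{proposition}\label{prop:anr}
If $(A,B)$ is stable with parameters, then $\Hom(A,B)$ is a neighborhood retract of $\CC$. In particular, it is an ANR.
\end{proposition}

\begin{proof}
We may assume that $H=\Hom(A,B)$ is nonempty. Put $r(\varphi)=\dist(\varphi,H)$, and cover $\CC\setminus H$ by the open balls with center $\varphi$ and radius $r(\varphi)/3$. As $\CC\setminus H$ is separable and metrizable, this cover has a countable star-finite refinement by nonempty open sets $U_\alpha$. Its nerve $N'$ is a countable locally finite simplicial complex. A subordinate partition of unity gives a continuous map $\kappa\colon\CC\setminus H\to N'$.

Pick $\varphi_\alpha\in U_\alpha$. Let $\beta\colon N'\to\CC$ and $g\colon N'\to(0,\infty)$ be the maps which are affine on simplices and take the values $\varphi_\alpha$ and $r(\varphi_\alpha)$ at the vertex $\alpha$. Set $h=\delta\circ\beta+g$. If $\varphi\in U_\alpha$, then $d(\varphi,\varphi_\alpha)\le r(\varphi)$ by the choice of the radii. It follows that
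\[
d(\beta\kappa(\varphi),\varphi)\le r(\varphi),\qquad h(\kappa(\varphi))\le\mu(3r(\varphi))+2r(\varphi).
\]
Let $\gamma$ be given by Lemma~\ref{lem:four} on the locally compact space $N=\{h<t_0\}$. Choose $r_0>0$ with $\mu(3r_0)+2r_0<t_0$. For $0<r(\varphi)<r_0$, the point $\gamma\kappa(\varphi)\in H$ is defined and
\[
d(\gamma\kappa(\varphi),\varphi)\le r(\varphi)+\Omega\big(\mu(3r(\varphi))+2r(\varphi)\big).
\]
The right side tends to $0$ with $r(\varphi)$. So $\gamma\kappa$, extended by the identity of $H$, is a continuous retraction of $\{r<r_0\}$ onto $H$. The last assertion follows from Theorem~\ref{thm:top}(a),(b).
\end{proof}

\subsection{Lifting from a corona algebra}
Two unital $*$-homomorphisms $\varphi,\psi\colon A\to E$ are \emph{asymptotically unitarily equivalent} if there is a norm continuous path of unitaries $(v_t)_{t\ge0}$ in $E$ with $v_t\psi(a)v_t^*\to\varphi(a)$ for all $a\in A$.

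By a \emph{test sequence} for $(A,B)$ we mean the following data:
\begin{itemize}
\item a sequence of nonempty, locally compact, separable, metrizable spaces $Z_m$, with disjoint union $Z$;
\item a continuous map $Z\to\CC$, $z\mapsto\varphi_z$, such that $\delta(\varphi_z)$ vanishes at infinity on $Z$.
\end{itemize}
We view $\varphi$ as a unital completely positive map $A\to C_b(Z,B)$. It induces a unital $*$-homomorphism
\[
\dot\varphi\colon A\to C_b(Z,B)/C_0(Z,B).
\]
We call the test sequence \emph{liftable} if there is a unital $*$-homomorphism $\theta\colon A\to C_b(Z,B)$ such that $\dot\theta$ and $\dot\varphi$ are asymptotically unitarily equivalent. A subsequence is obtained by keeping infinitely many of the spaces $Z_m$.

\begin{proposition}\label{prop:lift}
If every test sequence for $(A,B)$ has a liftable subsequence, then $(A,B)$ is stable with parameters.
\end{proposition}

\begin{proof}
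Suppose that Definition~\ref{def:stable} fails for some $\varepsilon$. Let $(K_m,L_m,\varphi^m)$ be a counterexample for $\eta=1/m$. The spaces $Z_m=K_m\setminus L_m$ are nonempty. Since $\delta\circ\varphi^m$ vanishes on $L_m$ and is at most $1/m$, the restrictions of the maps $\varphi^m$ form a test sequence $\varphi$. We may assume that it is liftable, with $\theta$ and $(v_t)$ as above.

We use the usual reparametrization argument. By the Bartle--Graves theorem, $(v_t)$ lifts to a bounded norm continuous path $(w_t)$ in $C_b(Z,B)$. Put
\begin{align*}
f(t,z)={}&\|w_t(z)^*w_t(z)-1\|+\|w_t(z)w_t(z)^*-1\|\\
&+\sum_i2^{-i}\|w_t(z)\theta_z(a_i)-\varphi_z(a_i)w_t(z)\|,\\
c(t)={}&\sum_i2^{-i}\|v_t\dot\theta(a_i)-\dot\varphi(a_i)v_t\|.
\end{align*}
Then $c$ is continuous, $c(t)\to0$, and $\limsup_{z\to\infty}f(t,z)\le c(t)$ for each $t$. The functions $f(\cdot,z)$ are equicontinuous. Hence there are compact sets $C_n\subset\operatorname{int}C_{n+1}$ exhausting $Z$ such that
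\[
f(t,z)\le c(t)+1/n\qquad(0\le t\le n,\ z\notin C_n).
\]
Choose continuous functions $\lambda_n\colon Z\to[0,1]$ which are $0$ on $C_n$ and $1$ outside $C_{n+1}$, and let $\tau=\sum_{n\ge1}\lambda_n$. On $C_{n+1}\setminus C_n$ we have $n-1\le\tau\le n$. Thus $f(\tau(z),z)\to0$ as $z\to\infty$.

Outside a compact subset of $Z$ the element $w_{\tau(z)}(z)$ is therefore invertible. Its unitary part $u(z)$ depends continuously on $z$, and $\psi_z=\Ad u(z)\circ\theta_z$ satisfies $d(\psi_z,\varphi_z)\to0$ as $z\to\infty$. A compact subset of $Z$ meets only finitely many $Z_m$. So for large $m$ the map $\psi$ is defined on all of $Z_m$, where $d(\psi,\varphi)\le\varepsilon$ and $d(\psi,\varphi)\in C_0(Z_m)$. The last property shows that $\psi$, extended by $\varphi^m$ on $L_m$, is continuous on $K_m$. This contradicts the choice of $\varphi^m$.
\end{proof}

\section{Vanishing of the lifting obstruction}

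We now verify the hypothesis of Proposition~\ref{prop:lift} for the two classes of algebras under consideration.

\subsection{Existence and uniqueness theorems}
We write $SB=C_0(\R)\otimes B$. The following known results will be used.

\begin{theorem}\label{thm:class}
Let $E$ be a separable unital $C^*$-algebra.
\begin{itemize}
\item[(a)] Let $A$ be a unital Kirchberg algebra and suppose that $1_E$ is properly infinite. Every $\kappa\in KK(A,E)$ with $\kappa_*[1_A]=[1_E]$ is the class of a unital $*$-homomorphism. Two unital $*$-homomorphisms $A\to E$ with the same class are asymptotically unitarily equivalent.
\item[(b)] Let $D$ be strongly self-absorbing. If there is a sequence of unital $*$-homomorphisms $j_n\colon D\to E$ with $\|[j_n(a),x]\|\to0$ for all $a\in D$ and $x\in E$, then $E\cong E\otimes D$. Moreover $D\cong D^{\otimes\infty}$ \cite{TW}.
\item[(c)] Let $D$ be strongly self-absorbing and suppose that $E\cong E\otimes D$. Any two unital $*$-homomorphisms $D\to E$ are asymptotically unitarily equivalent by a path starting at $1$. In particular they are homotopic \cite[Theorem 2.2]{DW}.
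\end{itemize}
\end{theorem}

Part (a) is the Kirchberg--Phillips classification of morphisms, in the form proved by Gabe \cite[Theorems A and B]{Gabe}. His hypotheses hold because a unital $*$-homomorphism on a unital Kirchberg algebra is nuclear, full and strongly $\OO_\infty$-stable. The $K_1$-injectivity of $D$ that is assumed in \cite{DW} is automatic by \cite{Win}.

\subsection{Countable $KK$-groups}
Let $A$ be separable, unital and nuclear. Represent it unitally and faithfully on $\ell^2$ with infinite multiplicity. For a separable $C^*$-algebra $B$ we regard $A$ as a subalgebra of $M_2(M(B\otimes\K))$, acting diagonally. Put $e=\operatorname{diag}(1,0)$. Let $G_n(B)$ be the set of path components of the space of projections
\[
\mathcal P_n(B)=\{p=p^*=p^2\in e+M_2(B\otimes\K):\ \|[p,a_i]\|<1/n\text{ for }i\le n\}.
\]
Willett and Yu \cite{WY} showed that the sets $G_n(B)$, with the maps induced by inclusion, form a tower of abelian groups, and that there is an exact sequence
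\begin{equation}\label{eq:milnor}
0\to{\varprojlim}^1\,G_n(SB)\to KK(A,B)\to\varprojlim G_n(B)\to0 .
\end{equation}
Each $G_n(B)$ is countable, since $\mathcal P_n(B)$ is separable and locally path connected.

\begin{lemma}\label{lem:count}
Let $A$ and $B$ be as above, and suppose that $KK_*(A,B)$ is countable. Then $KK_*(A,C_0(Z,B))$ is countable for every locally compact, separable, metrizable space $Z$.
\end{lemma}

\begin{proof}
We begin with $Z=\N$, so that $C_0(Z,B)=c_0\otimes B$. By a theorem of Gray \cite{Gray}, a tower of countable abelian groups either satisfies the Mittag-Leffler condition or has uncountable $\varprojlim^1$. Apply \eqref{eq:milnor} to the suspensions of $B$. We find that for $k\ge1$ the tower $G_n(S^kB)$ is Mittag-Leffler and has a countable inverse limit. Its stable images $G'_n(S^kB)$ form a tower of surjections with the same limit. All but finitely many of these surjections are bijective, since otherwise the limit would be uncountable.

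An element of $\mathcal P_n(c_0\otimes S^kB)$ is a sequence $(p_m)$ in $\mathcal P_n(S^kB)$ converging to $e$. The projection $e$ commutes with $A$. Applying functional calculus to the segments from $p_m$ to $e$ for all large $m$, we can therefore connect $(p_m)$ to a sequence that is eventually equal to $e$. It follows that $G_n(c_0\otimes S^kB)$ is the set of sequences in $G_n(S^kB)$ which are eventually $[e]$. This identification is compatible with the maps of the towers.

For $k\ge1$, the tower $G_n(c_0\otimes S^kB)$ is thus Mittag-Leffler. Its stable images are the sets of such sequences in $G_n'(S^kB)$, so they are countable and the maps between them are eventually bijective. Hence its $\varprojlim^1$ vanishes and its inverse limit is countable. By \eqref{eq:milnor} and Bott periodicity, $KK_*(A,c_0\otimes B)$ is countable.

For general $Z$, choose a countable free resolution of $K_*(C_0(Z))$ of length one. Commutative algebras satisfy the UCT \cite{RS}. So the resolution is realized by an exact triangle
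\[
SC_0(Z)\to F_1\to F_0\to C_0(Z)
\]
in $KK$, where $F_0$ and $F_1$ are direct summands of $c_0\oplus Sc_0$. Tensor this triangle with $B$ and apply $KK_*(A,-)$. The groups $KK_*(A,F_i\otimes B)$ are countable by the first part, and the lemma follows by exactness.
\end{proof}

\subsection{Kirchberg algebras}

\begin{theorem}\label{thm:kirch}
Let $A$ be a unital Kirchberg algebra and let $B$ be a separable unital $C^*$-algebra with properly infinite unit. If $KK_*(A,B)$ is countable, then $(A,B)$ is stable with parameters and $\Hom(A,B)$ is an ANR.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:anr} and~\ref{prop:lift}, it suffices to find a liftable subsequence of a given test sequence $\varphi$. Put $J=C_0(Z,B)$. Let $E\subset C_b(Z,B)$ be the separable $C^*$-algebra generated by $J$, $\varphi(A)$ and the constant functions. The units of $E$ and $E/J$ are properly infinite. When we pass to a subsequence, we replace $J$ and $E$ by their images under restriction. This is a morphism of extensions, so all classes below restrict accordingly.

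Since $A$ is nuclear, $KK(A,-)$ agrees with $E$-theory and is exact for all extensions of separable $C^*$-algebras \cite[Section 25]{Bla}. In particular we have an exact sequence
\[
KK(A,E)\to KK(A,E/J)\xrightarrow{\ \partial\ }KK_1(A,J).
\]
Let $x=\partial[\dot\varphi]$. For $R\subset\N$, multiplication by the characteristic function of $\bigcup_{m\in R}Z_m$ is an endomorphism of $J$. Let $p_R$ be the induced endomorphism of $KK_1(A,J)$. Then $p_Rp_T=p_{R\cap T}$ and $p_\emptyset=0$.

Take an uncountable family of infinite subsets of $\N$ with pairwise finite intersections. The group $KK_1(A,J)$ is countable by Lemma~\ref{lem:count}. Hence the family has distinct members $T$ and $T'$ with $p_Tx=p_{T'}x$. The set $R=T\setminus T'$ is infinite, and
\[
p_Rx=p_Rp_Tx=p_Rp_{T'}x=0 .
\]
After passing to the subsequence indexed by $R$, we have $x=0$. So $[\dot\varphi]$ lifts to a class $\kappa\in KK(A,E)$.

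The element $\kappa_*[1_A]-[1_E]$ vanishes in $K_0(E/J)$, because $\dot\varphi$ is unital. It therefore comes from
\[
K_0(J)=\bigoplus_mK_0(C_0(Z_m,B)),
\]
and it becomes zero once finitely many $Z_m$ are discarded. Theorem~\ref{thm:class}(a) now gives a unital $*$-homomorphism $\theta\colon A\to E$ with class $\kappa$. By the same theorem, $\dot\theta$ and $\dot\varphi$ are asymptotically unitarily equivalent in $E/J$.
\end{proof}

\subsection{Strongly self-absorbing algebras}

\begin{theorem}\label{thm:ssa}
Let $D$ be strongly self-absorbing and let $B$ be a separable unital $C^*$-algebra with $B\cong B\otimes D$. Then $(D,B)$ is stable with parameters and $\Hom(D,B)$ is an ANR.
\end{theorem}

\begin{proof}
Write $B=B'\otimes D^{\otimes\infty}$ with $B'\cong B$. By Theorem~\ref{thm:class}(c), the two factor embeddings $D\to D\otimes D$ are homotopic. This is the half-flip homotopy used in \cite[Theorem 2.3]{DP}. Run it successively in each pair of consecutive tensor factors, as in \cite{SogInn}. We obtain a point-norm continuous path of unital $*$-homomorphisms $j_t\colon D\to B$, $t\ge0$, such that
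\[
\lim_{t\to\infty}\|[j_t(a),b]\|=0\qquad(a\in D,\ b\in B).
\]

Let $\varphi$ be a test sequence. Consider finite sets $F\subset C_b(Z,B)$ and $G\subset D$, and let $\varepsilon>0$. Each point of $Z$ has a neighborhood $V$ for which there is a number $t_V$ with
\[
\|[j_t(a),f(z)]\|<\varepsilon\qquad(t\ge t_V,\ z\in V,\ a\in G,\ f\in F).
\]
Average the numbers $t_V$ with a partition of unity to get a continuous function $\tau$ on $Z$. For each $z$ there is some $V\ni z$ with $\tau(z)\ge t_V$. Hence $z\mapsto j_{\tau(z)}$ defines a unital $*$-homomorphism $D\to C_b(Z,B)$ whose values on $G$ commute with $F$ up to $\varepsilon$.

Start with $J=C_0(Z,B)$, $\varphi(D)$ and the constant functions. Adjoin the ranges of countably many such $*$-homomorphisms, and repeat this countably often. The result is a separable unital subalgebra $E\subset C_b(Z,B)$ which satisfies the hypothesis of Theorem~\ref{thm:class}(b). The quotient $E/J$ satisfies it too, so $E/J\cong(E/J)\otimes D$. Let $\theta$ be the constant family $j_0$. By Theorem~\ref{thm:class}(c), $\dot\theta$ and $\dot\varphi$ are asymptotically unitarily equivalent. Thus $\varphi$ is liftable, and Propositions~\ref{prop:anr} and~\ref{prop:lift} apply.
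\end{proof}

\section{The topological type of $\Aut(A)$}

It remains to pass from endomorphisms to automorphisms, and from unital algebras to their stabilizations.

\subsection{Unital algebras}

\begin{proposition}\label{prop:aut}
Let $A$ be either a unital Kirchberg algebra with $KK_*(A,A)$ countable, or a strongly self-absorbing algebra different from $\C$. Then $\Aut(A)$ is an $\ell^2$-manifold.
\end{proposition}

\begin{proof}
By Theorems~\ref{thm:kirch} and~\ref{thm:ssa}, $\Hom(A,A)$ is a complete ANR. Its path components are open and closed. The union $X$ of those that meet $\Aut(A)$ is therefore a complete ANR as well. Since $A$ is simple, a unital endomorphism $\varphi$ is an automorphism if and only if $\dist(a_i,\varphi(A))<1/n$ for all $i$ and $n$. Each of these conditions is open, so $\Aut(A)$ is a $G_\delta$ subset of $X$.

A map $f\colon[0,1]^k\to X$ is homotopic to a constant map with some value $\alpha\in\Aut(A)$. Regard $f$ and $\alpha$ as unital $*$-homomorphisms $A\to C([0,1]^k,A)$. They are homotopic, hence asymptotically unitarily equivalent by Theorem~\ref{thm:class}(a) or (c). So $f$ is a uniform limit of continuous maps $s\mapsto\Ad u(s)\circ\alpha$, and these take values in $\Aut(A)$. By Theorem~\ref{thm:top}(c), $\Aut(A)$ is an ANR.

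For any $k$, choose self-adjoint elements $h_1,\dots,h_k\in A$ that are linearly independent modulo $\C1$. The center of $A$ is trivial, so $s\mapsto\Ad\exp(i\sum s_jh_j)$ is injective near $0\in\R^k$. Thus $\Aut(A)$ contains cubes of all dimensions. It is an $\ell^2$-manifold by Theorem~\ref{thm:top}(d).
\end{proof}

\subsection{Stable algebras}

\begin{lemma}\label{lem:unitary}
If $A$ is separable and unital, then the unitary group of $M(A\otimes\K)$ is an ANR in the strict topology.
\end{lemma}

\begin{proof}
Realize $\K$ on $L^2(0,\infty)$. Let $P_t$ be the projection onto $L^2(0,t)$, and let $W_t$ be the partial isometry translating $L^2(0,t)$ onto $L^2(t,2t)$. Choose finite rank projections $q_n\le P_n$ increasing to $1$, with $q_0=0$. For $t=n+s$ with $n\ge1$ and $0\le s\le1$, put $k_t=(1-s)q_{n-1}+sq_n$. We regard all these operators as multipliers of $A\otimes\K$.

Give the unit ball $X$ of $M(A\otimes\K)$ the topology defined by the seminorms $\|q_nxq_n\|$. It is a separable ANR by Theorem~\ref{thm:top}(a). On unitaries this topology is the strict topology. For $x\in X$ and $t\ge1$, let $y=k_txk_t$ and form the unitary dilation
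\[
u_t(x)=y+(1-yy^*)^{1/2}W_t^*+W_t(1-y^*y)^{1/2}-W_ty^*W_t^*+(1-P_{2t}).
\]
The element $y$ is norm continuous in $(x,t)$, while $P_t$ and $W_t$ are strictly continuous in $t$. So $u_t(x)$ is continuous in $(x,t)$. Moreover $q_nu_t(x)q_n=q_nxq_n$ for $t\ge n+1$. Hence $u_\infty(x)=x$ extends $u$ continuously to $X\times[1,\infty]$. The unitaries are therefore homotopy dense in $X$, and Theorem~\ref{thm:top}(c) applies.
\end{proof}

\begin{proposition}\label{prop:stable}
Let $A$ be separable and unital. If $\Aut(A)$ is an $\ell^2$-manifold, then so is $\Aut(A\otimes\K)$. For $n\ge1$, the group $\pi_n(\Aut(A))$ is countable if and only if $\pi_n(\Aut(A\otimes\K))$ is countable.
\end{proposition}

\begin{proof}
We use the bundle from \cite[Lemmas 2.7 and 2.8]{DP}. Let $(e_{ij})$ be matrix units of $1\otimes\K$, and put $p=e_{11}$. The projections of $A\otimes\K$ form an ANR, being a retract of an open set of self-adjoint elements. Every projection $q$ near $p$ has the form $v_qpv_q^*$, with a unitary $v_q\in(A\otimes\K)^+$ depending continuously on $q$. So the orbit of $p$ is open, and $\alpha\mapsto\alpha(p)$ makes $\Aut(A\otimes\K)$ a locally trivial bundle over this orbit. The fiber is the stabilizer $G$ of $p$.

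Restriction to the corner $p(A\otimes\K)p$ is a continuous homomorphism $G\to\Aut(A)$, split by $\beta\mapsto\beta\otimes\id$. An element $\gamma$ of its kernel equals $\Ad u$ for the unitary multiplier $u=\sum_j\gamma(e_{j1})e_{1j}$. This identifies the kernel homeomorphically with the group of unitary multipliers satisfying $up=p$, in the strict topology. That group is a copy of the unitary group $U$ in Lemma~\ref{lem:unitary}. Hence $G$ is homeomorphic to $\Aut(A)\times U$.

The first assertion now follows from Theorem~\ref{thm:top}(b),(d). The second follows from the long exact homotopy sequence, since the base and $U$ are ANRs and so have countable homotopy groups.
\end{proof}

\subsection{Proofs of the main theorems}
For a unital Kirchberg algebra $A$, let $C_A$ be the mapping cone of the unital inclusion $\C\to A$. Let $\Aut_0(A)$ be the path component of the identity. Dadarlat \cite[Theorem 5.9]{Dad} constructed bijections
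\begin{equation}\label{eq:dad}
[X,\Aut_0(A)]\cong KK\big(C_A,\,SC_0(X\setminus x_0)\otimes A\big),
\end{equation}
natural in the finite connected pointed complex $(X,x_0)$. For spheres they are group isomorphisms $\pi_n(\Aut(A))\cong KK(C_A,S^{n+1}A)$, $n\ge1$. These results do not require the UCT.

\begin{proof}[Proof of Theorem A]
Condition (i) implies (ii) and (iii) by Theorem~\ref{thm:top}(b).

Assume (ii) or (iii). Then every map sufficiently close to a given map $S^n\to\Aut(A)$ is homotopic to it. Under (ii) this is a standard property of locally $n$-connected metric spaces \cite[Chapter V]{Hu}. Under (iii) it follows after composing with a homotopy equivalence to a metric simplicial complex. The homotopy classes are thus disjoint open subsets of the separable space $C(S^n,\Aut(A))$, so there are countably many of them. In a topological group, based maps that are freely homotopic are also based homotopic. This proves (iv).

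A nonunital Kirchberg algebra is the stabilization of a unital one \cite[Section 4.1]{Ror}. By Proposition~\ref{prop:stable}, we may assume for the remaining implications that $A$ is unital. By \eqref{eq:dad}, condition (iv) says that $KK_*(C_A,A)$ is countable. Since $K_*(A)$ is countable, the extension $0\to SA\to C_A\to\C\to0$ then gives (v). Finally, (v) implies (i) by Proposition~\ref{prop:aut}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Both groups are $\ell^2$-manifolds by Propositions~\ref{prop:aut} and~\ref{prop:stable}. The group $\Aut(D)$ is contractible by \cite[Theorem 2.3]{DP}, so it is homeomorphic to $\ell^2$ by Theorem~\ref{thm:top}(e).
\end{proof}

\subsection{Topological classification and the UCT}

\begin{corollary}\label{cor:K}
Let $A$ be a Kirchberg algebra satisfying the UCT, and put $G=K_0(A)\oplus K_1(A)$. Then $\Aut(A)$ is an $\ell^2$-manifold if and only if $\Hom_\Z(G,G)$ and $\Ext_\Z(G,G)$ are countable. This holds whenever $G$ is a finitely generated module over a subring $R$ of $\Q$.
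\end{corollary}

\begin{proof}
The first assertion follows from Theorem A and the UCT. For modules over the localization $R$, the groups $\Hom$ and $\Ext$ over $\Z$ agree with those over $R$. If $G$ is finitely generated over $R$, so are these groups, and hence they are countable.
\end{proof}

The group $\Ext_\Z(\Z[1/2],\Z)$ is uncountable, which justifies the negative example in the introduction.

A separable nuclear UCT algebra $C$ with finitely generated $K$-theory has a Spanier--Whitehead dual $C^\vee$ in the same class \cite{KS}. It satisfies $KK(C,P)\cong K_0(C^\vee\otimes P)$, naturally in $P$. Following \cite{Sog}, two unital UCT Kirchberg algebras $A$ and $B$ with finitely generated $K$-theory are called \emph{reciprocal} if $A$ is $KK$-equivalent to $C_B^\vee$ and $B$ is $KK$-equivalent to $C_A^\vee$.

\begin{corollary}\label{cor:class}
Let $A$ and $B$ be unital UCT Kirchberg algebras with finitely generated $K$-theory. The following conditions are equivalent.
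\begin{itemize}
\item[(i)] $\Aut_0(A)$ and $\Aut_0(B)$ are homeomorphic.
\item[(ii)] $\pi_n(\Aut(A))\cong\pi_n(\Aut(B))$ for $n=1,2$.
\item[(iii)] $A$ and $B$ are isomorphic or reciprocal.
\end{itemize}
\end{corollary}

\begin{proof}
The homotopy groups are $2$-periodic for $n\ge1$, so the equivalence of (ii) and (iii) is Sogabe's theorem \cite{Sog}. Clearly (i) implies (ii).

Assume (ii). Put $N_A=C_A^\vee\otimes SA$ and define $N_B$ in the same way. By \eqref{eq:dad},
\[
[X,\Aut_0(A)]\cong K_0(C_0(X\setminus x_0)\otimes N_A).
\]
The algebras $N_A$ and $N_B$ satisfy the UCT and have isomorphic $K$-groups by (ii). They are therefore $KK$-equivalent. This gives a natural bijection $T\colon[X,\Aut_0(A)]\to[X,\Aut_0(B)]$ on finite connected pointed complexes.

Both identity components are $\ell^2$-manifolds by Corollary~\ref{cor:K}. Choose a homotopy equivalence $g\colon Y\to\Aut_0(A)$, where $Y$ is an increasing union of finite connected pointed complexes $Y_k$. The classes $T[g|_{Y_k}]$ are compatible under restriction. By the homotopy extension property, they are the restrictions of a single map $f\colon Y\to\Aut_0(B)$. Every map $\sigma\colon S^n\to Y$ lands in some $Y_k$, so $[f\sigma]=T[g\sigma]$. Thus $f$ induces bijections on all homotopy groups and is a homotopy equivalence. Now (i) follows from Theorem~\ref{thm:top}(e).
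\end{proof}

\begin{corollary}\label{cor:uct}
The following statements are equivalent.
\begin{itemize}
\item[(i)] Every separable nuclear $C^*$-algebra satisfies the UCT.
\item[(ii)] $\Aut(A)$ is an $\ell^2$-manifold for every Kirchberg algebra $A$ with finitely generated $K$-theory.
\item[(iii)] $\Aut(A)$ is locally contractible for every unital Kirchberg algebra $A$ with $K_*(A)=0$.
\end{itemize}
\end{corollary}

\begin{proof}
Corollary~\ref{cor:K} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. Suppose that (i) fails. Then there is a separable nuclear $C^*$-algebra $C$ with $K_*(C)=0$ and $KK(C,C)\ne0$ \cite[Corollary 8.4.6]{Ror}. By \cite[Proposition 8.4.5]{Ror}, $c_0\otimes C$ is $KK$-equivalent to a unital Kirchberg algebra $A$. We have $K_*(A)=0$, whereas
\[
KK(A,A)\cong\prod_{\N}KK(C,c_0\otimes C)
\]
is an infinite product of nonzero groups and so is uncountable. By Theorem A, $\Aut(A)$ is not locally contractible.
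\end{proof}

\end{document}
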